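# Filtered complicial sets as a model of non-complete $(\infty,n)$-categories

Claude

*Autonomous unpublished manuscript*

## Introduction

An $(\infty,n)$-category can be described as a presheaf of spaces on Joyal's category $\Theta_n$ subject to two conditions. The *Segal condition* provides the compositions. The *completeness condition* says that the invertible cells are exactly the identities. Keeping only the first gives the *non-complete*, or *flagged*, $(\infty,n)$-categories [AF]. They contain both strict $n$-categories and $(\infty,n)$-categories as full subcategories.

A second approach starts from Street's orientals $O_m$ [Str] and records a higher category as a simplicial set with a class of *thin* simplices. Verity proved the Street–Roberts conjecture, which characterizes the nerves of strict $\omega$-categories in these terms [V1]. He then constructed a model structure for weak complicial sets [V2], and Ozornova and Rovelli constructed its saturated version [OR1].

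The main theorem of Loubaton's paper [L1] makes two assertions, for $n\in\mathbb N\cup\{\omega\}$:

1. saturated $n$-complicial sets model $(\infty,n)$-categories;
2. $n$-complicial sets model non-complete $(\infty,n)$-categories.

We show that the second assertion is false for every $n\geq1$. Being thin is a property of a simplex, whereas being an identity in a Segal space is a structure. We determine what Verity's model structure does present, and we construct a complicial model of *all* non-complete $(\infty,n)$-categories. The first assertion is not affected. We use it as an input and do not reprove it.

The new model replaces the stratification by a sequence of simplicial sets $Z^0\to Z^1\to\cdots$, where $Z^j$ plays the role of the nerve of the underlying $j$-category. A witness that an $m$-simplex is thin is a lift of it to $Z^{m-1}$. Lifts to lower levels record the coherences between such witnesses. These sequences are the presheaves on a category $f\Delta_n$ whose objects $[m]_j$ are the simplices with all faces of dimension greater than $j$ thin.

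Gepner and Heine [GH] present non-complete $(\infty,\omega)$-categories as presheaves on the *full* subcategory of orientals, with conditions involving globular sums. The presentation given here uses only simplicial operators and horns.

### Summary of results

**Chapter 1.** We recall the results we need and give the counterexample (proposition 1.3).

**Chapter 2.** We define filtered $n$-complicial sets and construct their model structure. We then introduce the main tool, *gradings*. A grading counts the non-thin cells of a stratified simplicial set, and it prevents a fibrant replacement from creating new invertible cells.

**Chapter 3.** We prove the following results for every $n\in\mathbb N\cup\{\omega\}$. Here $\tau^i_jO_m$ denotes the universal $(\infty,j)$-category receiving a functor from $O_m$.

**Theorem A** (2.5 and 3.1). *Presheaves on $f\Delta_n$ carry a cartesian model structure whose cofibrations are the monomorphisms and whose fibrant objects are the filtered $n$-complicial sets. It presents the $(\infty,1)$-category of non-complete $(\infty,n)$-categories.*

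This gives a homotopical Street–Roberts theorem with no completeness hypothesis.

**Theorem B** (3.5). *The nerve $X\mapsto([m]_j\mapsto\operatorname{Map}(\tau^i_jO_m,X))$ embeds non-complete $(\infty,n)$-categories fully faithfully in presheaves of spaces on $f\Delta_n$. Its image consists of the presheaves in which every filtered horn has a contractible space of fillers.*

**Theorem C** (3.6). *Verity's model structure for $n$-complicial sets presents the non-complete $(\infty,n)$-categories $X$ whose unit maps $X(\mathbf D_{k-1})\to X(\mathbf D_k)$ are all monomorphisms of spaces.*

Ordinary stratifications use only the shapes $[m]_j$ with $m-j\leq1$. Our last result shows that no bound on $m-j$ is possible.

**Theorem D** (3.8). *If $n\geq2$, then for every $r\geq1$ the nerve built from the shapes $[m]_j$ with $m-j\leq r$ is not fully faithful.*

Several ingredients come from earlier work. The filtration of a stratified set by levels is Verity's superstructure filtration [V1]. Multiple markings on a simplex appear in the prestratified sets of [OR1]. Gradings are positive cocycles on the chain complexes used by Steiner [Ste]. The importance of colimits that create no invertible cells was pointed out by Ayala and Francis [AF, §0.3].

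## Chapter 1. Preliminaries

We fix $n\in\mathbb N\cup\{\omega\}$. A *level* is an integer $j$ with $0\leq j\leq n$. We write $\mathrm{Psh}^\infty$ for presheaves of spaces.

### 1.1 Complicial sets

A *stratified simplicial set* is a simplicial set with a set of thin simplices of positive dimension, containing the degenerate ones. A morphism is *regular* if it reflects thinness. We give $[m]$ the minimal stratification. In $[m]_t$ the top simplex is also thin, and in $K^\sharp$ all simplices of positive dimension are thin.

The functor $\tau^i_j$ makes all simplices of dimension $>j$ thin, and $\tau^i_\omega=\mathrm{id}$. Its right adjoint $\tau_j$ keeps the simplices whose faces of dimension $>j$ are all thin. We call $K$ *$j$-trivial* if $K=\tau^i_jK$.

A face of $[m]$ is *$k$-admissible* if it contains $\{k-1,k,k+1\}\cap[m]$. In $[m]^k$ these faces are thin. An *$n$-complicial set* is an $n$-trivial stratified set with the right lifting property against:

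- the regular *horn inclusions* $\Lambda^k[m]\to[m]^k$, for $m\geq1$;
- the *thinness extensions* $([m]^k)'\to([m]^k)''$, for $m\geq2$. The source is $[m]^k$ with the faces $d_{k\pm1}$ made thin, and in the target $d_k$ is thin as well.

It is *saturated* if it also lifts against $[a]\star[3]^{eq}\star[b]\to[a]\star[3]^\sharp\star[b]$ for $a,b\geq-1$. In $[3]^{eq}$, the edges $02$ and $13$ and all simplices of dimension $\geq2$ are thin.

These objects are the fibrant objects of two cartesian model structures whose cofibrations are the monomorphisms [V2, OR1]. We denote by $\mathcal S\subset\mathcal V$ the $(\infty,1)$-categories presented by the saturated one and by Verity's. The functors $\tau^i_j$ are left Quillen for both [L1, §2.2.1].

For fibrant $Y$, mapping spaces are given by $\operatorname{Map}(K,Y)_r=\operatorname{Hom}(K\times[r]^\sharp,Y)$. An injective Kan fibration is the inclusion of a union of components. Hence:

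$$\operatorname{Map}([m]_t,Y)\to\operatorname{Map}([m],Y)\ \text{ is the inclusion of a union of components.}\tag{1}$$

The *complicial globes* are $G_0=[0]$ and $G_{j+1}=(G_j\star[0])\amalg_{G_j}[0]$. Their only thin simplices are the degenerate ones. The globe $G_j$ has one nondegenerate $j$-simplex, its *top simplex*, and two nondegenerate simplices in each lower dimension. For a nondegenerate simplex of positive dimension, the faces $d_0,d_1$ are nondegenerate and the others are degenerate. Removing the top simplex leaves $\partial G_j$, the union of two copies of $G_{j-1}$ along $\partial G_{j-1}$. We put $(G_j)_t=\tau^i_{j-1}G_j$.

### 1.2 Segal $\Theta_n$-spaces

Let $\mathcal N$ be the localization of $\mathrm{Psh}^\infty(\Theta_n)$ at the spine inclusions. Its objects are the non-complete $(\infty,n)$-categories. Let $\mathcal C\subset\mathcal N$ be the reflective subcategory of complete objects [Rez].

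The spine of $\theta\in\Theta_n$ is the colimit of a zigzag of globes $\mathbf D_j$ along iterated source and target inclusions. In particular, equivalences in $\mathcal N$ are detected on globes. We write $\tau_jX\to X$ for the underlying $j$-category, so that $(\tau_jX)(\mathbf D_k)=X(\mathbf D_{\min(j,k)})$.

**Theorem 1.1** (Loubaton). *There is an equivalence $|\_|:\mathcal S\to\mathcal C$ with the following properties.*

1. *For each level $j$, it identifies saturated $j$-complicial sets with $(\infty,j)$-categories.*
2. *It sends $G_j$ to $\mathbf D_j$, and the two inclusions of $G_{j-1}$ to the source and target inclusions.*
3. *It sends $[m]$ to $\tau^i_nO_m$.*

This is the saturated case of [L1, §3.3.1]. See also [L2, Theorem 3.4.3.2], and [ORW] for the passage to $n=\omega$. The equivalence takes the Street nerve of a gaunt $n$-category to that $n$-category, so properties 2 and 3 are the strictification theorems [OR2, Theorem 3.22] and [GOR, Corollary 5.4], [Mae].

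By property 1, the functors $\tau^i_j$ and $\tau_j$ correspond to the reflection and coreflection onto $(\infty,j)$-categories. In particular, $G_j\to(G_j)_t$ corresponds to the unit $\mathbf D_j\to\mathbf D_{j-1}$.

For $X\in\mathcal N$, let $TX$ be the sequence of completions of $\tau_0X\to\tau_1X\to\cdots$. It is an object of the $(\infty,1)$-category $\operatorname{Seq}(\mathcal C)$ of sequences in $\mathcal C$ indexed by the levels.

**Proposition 1.2.** *The functor $T:\mathcal N\to\operatorname{Seq}(\mathcal C)$ is fully faithful and preserves colimits. The functor $X\mapsto X(\mathbf D_0)$ also preserves colimits.*

*Proof.* For finite $n$, Ayala and Francis prove that $T$ is an equivalence onto the full subcategory of flagged $(\infty,n)$-categories [AF, Theorem 0.26 and §1]. For $n=\omega$, mapping spaces on both sides are the limits of those at the finite stages, so $T$ is again fully faithful.

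Completion and the inclusion of Segal $\Theta_j$-spaces in $\mathcal N$ are left adjoints. It therefore suffices to show that restriction $r_j$ to $\Theta_j$ sends spine inclusions to Segal equivalences. For $j=0$ it sends them to bijections, which also proves the last assertion.

For $j>0$, write $\theta=V[p](a_1,\dots,a_p)$ using Rezk's intertwining functor. The restricted spine inclusion is the composite
$$\bigvee_sV[1](r_{j-1}\mathrm{Sp}_{a_s})\to\bigvee_sV[1](r_{j-1}a_s)\to V[p](r_{j-1}a_1,\dots,r_{j-1}a_p).$$
The first map is a Segal equivalence by induction, since $V[1]$ preserves these. The second is a Segal equivalence for arbitrary presheaves in place of the $r_{j-1}a_s$ [Rez, §5]. ∎

### 1.3 A counterexample

**Proposition 1.3.** *For $n\geq1$, the $(\infty,1)$-categories $\mathcal V$ and $\mathcal N$ are not equivalent.*

*Proof.* The stratified set $A=[1]$ is fibrant, and the space of maps from the terminal object $1$ to $A$ consists of two points. The map $[1]\to[1]_t$ is a cofibration, $[1]_t$ is weakly equivalent to $1$, and $[1]_t\amalg_{[1]}[1]_t=[1]_t$. Hence $1\amalg_A1\simeq1$ in $\mathcal V$.

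In $\mathcal N$, the functor $\operatorname{Map}(1,\_)$ preserves colimits by proposition 1.2. If $\operatorname{Map}(1,A)$ consists of two points, then $\operatorname{Map}(1,1\amalg_A1)$ is a circle. So $\mathcal N$ has no object with both properties. ∎

*Remark.* The step of [L1] that fails is the comparison between stratified $\Xi_n$-sets and Segal $\Theta_n$-spaces in §3.1.3. Marking a globe is an epimorphism, but $\mathbf D_1\to\mathbf D_0$ is not an epimorphism of $\mathcal N$. The obstruction disappears in $\mathcal C$, where units are epimorphisms.

## Chapter 2. Study of filtered complicial sets

### 2.1 Filtered simplicial sets

**Definition 2.1.** Put $[m]_j=\tau^i_j[m]$, so that $[m]_j=[m]_m$ for $j\geq m$. Let $f\Delta_n$ be the full subcategory of stratified simplicial sets on the $[m]_j$ with $j\leq\min(m,n)$. A *filtered simplicial set* is a presheaf of sets on $f\Delta_n$.

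A morphism $[p]_l\to[m]_j$ is an order-preserving map $a$ with $\min(j,\dim\operatorname{im}a)\leq l$. Setting $Z^j_m=Z([m]_j)$ identifies filtered simplicial sets with sequences of simplicial sets $Z^0\to Z^1\to\cdots$, indexed by the levels, such that $Z^j\to Z^{j+1}$ is bijective in dimensions $\leq j$.

Every morphism factors uniquely as a surjection $[m]_j\to[p]_{\min(j,p)}$ followed by an injection. These surjections are split and are determined by their sections. With the degree $m(m+1)/2+m-j$, the category $f\Delta_n$ is thus an Eilenberg–Zilber category [Cis, §1.3].

Consequently, every monomorphism is a cell complex on the boundary inclusions $B_{m,j}\to[m]_j$. Here $B_{m,j}$ is the union of the proper faces of $[m]_j$ and, if $j<\min(m,n)$, of $[m]_{j+1}$.

For a stratified set $K$, let $FK$ be the presheaf $\operatorname{Hom}(\_,K)$. The *level* $\ell(x)$ of a simplex $x$ of an $n$-trivial $K$ is the largest dimension of a non-thin face of $x$, including $x$ itself. Then $(FK)^j$ consists of the simplices of level $\leq j$. Regular maps preserve levels.

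More generally, a *level function* on a simplicial set $L$ assigns to each simplex a level or the symbol $\infty$. It must not increase under simplicial operators, and it must satisfy $\ell(x)\leq\dim x$ when $\ell(x)$ is finite. It defines a filtered simplicial set $(L,\ell)$ with $(L,\ell)^j=\{x:\ell(x)\leq j\}$. Products correspond to maxima of level functions, and unions to minima.

**Definition 2.2.** Fix $m\geq1$ and $0\leq k\leq m$. For a level $j\leq m-1$, put
$$H_j=F\tau^i_j[m]^k,\qquad\Lambda_j=F\tau^i_j\Lambda^k[m],$$
and put $H_\infty=\emptyset$. In $H_j$, a face $\sigma$ has level $\min(j,\dim\sigma-1)$ if it is $k$-admissible, and $\min(j,\dim\sigma)$ otherwise.

The *elementary anodyne extensions* are the inclusions
$$\Lambda_j\cup H_{j'}\to H_j\qquad(j<j').$$
For $j'=\infty$ they are called *filtered horn inclusions*. A *filtered $n$-complicial set* is a filtered simplicial set with the right lifting property against all elementary anodyne extensions. A map is *anodyne* if it lies in the weakly saturated class they generate.

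The cases $(j,j')=(m-1,\infty)$ and $(m-2,m-1)$ are the images under $F$ of the complicial horn inclusion and of the thinness extension. Note also that
$$\Lambda_j\to\Lambda_j\cup H_{j'}\ \text{ is a pushout of }\ \Lambda_{j'}\to H_{j'}.\tag{2}$$

**Lemma 2.3.** *Let $\ell\leq\ell'$ be level functions on $L$. Let $y$ be a nondegenerate $m$-simplex whose face $x=d_ky$ is nondegenerate. Suppose that:*

- *$\ell$ and $\ell'$ differ exactly on $x$, $y$ and their degeneracies, and they agree on the $k$-th horn of $y$;*
- *$\ell(x)=\ell(y)=j$ and $\ell'(x)=\ell'(y)=j'$;*
- *$\ell(\sigma^*y)<\dim\sigma$ for each $k$-admissible face $\sigma$.*

*Then $(L,\ell')\to(L,\ell)$ is a pushout of $\Lambda_j\cup H_{j'}\to H_j$.*

*Proof.* The hypotheses say that $y$ defines a map $H_j\to(L,\ell)$ carrying $\Lambda_j\cup H_{j'}$ into $(L,\ell')$. This map induces a bijection between the complements. Indeed, in a level $r$ with $j\leq r<j'$, each complement consists of the top simplex, its $k$-th face and their degeneracies. In the other levels both complements are empty. ∎

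### 2.2 The model structure

**Lemma 2.4.** *The pushout-product of an anodyne map with a monomorphism is anodyne.*

*Proof.* We adapt the classical decomposition of the prism. It suffices to treat $\Lambda_j\cup H_{j'}\to H_j$ and $B_{p,l}\to[p]_l$. Put $l'=l+1$ if $l<\min(p,n)$, and $l'=\infty$ otherwise.

The source and target of the pushout-product are given by level functions on $\Delta^m\times\Delta^p$. Let $S$ be the set of chains whose first projection contains $[m]\setminus\{k\}$ and whose second projection is surjective. The two functions agree outside $S$. On $S$ they are constant, with values
$$r'=\min(\max(j',l),\max(j,l'))\quad\text{and}\quad r=\max(j,l).$$
We may assume $r<r'$. We also assume $k<m$, the case $k=m$ being dual.

Given a nondegenerate chain in $S$, let $(k+1,q)$ be its first vertex with first coordinate $k+1$. Adding or removing $(k,q)$ partitions these chains into pairs $(y,x)$, with $x=d_ey$ and $e$ the position of $(k,q)$ in $y$. We lower the level from $r'$ to $r$ one pair at a time, by increasing dimension and then by decreasing $q$.

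Consider a facet of $y$ that lies in $S$ and differs from $x$. If it contains $(k+1,q)$, it is the longer member of a pair of smaller dimension. Otherwise it is the shorter member of a pair with larger $q$. In both cases it has already been treated.

An $e$-admissible face $\sigma$ of $y$ contains $(k,q)$ and $(k+1,q)$, so its second projection is degenerate. If $k>0$, the vertex preceding $(k,q)$ in $y$ has first coordinate $k-1$ or $k$. So, for every $k$, the first projection of $\sigma$ is degenerate or $k$-admissible. The level of $\sigma$ in the target is therefore less than $\dim\sigma$, and lemma 2.3 applies at each step. ∎

**Theorem 2.5.** *Filtered simplicial sets carry a combinatorial, cartesian and simplicial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the filtered $n$-complicial sets. The $(\infty,1)$-category $\mathcal F$ it presents is the localization of $\mathrm{Psh}^\infty(f\Delta_n)$ at the filtered horn inclusions.*

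*Proof.* Let $I=[1]_0$. Its endpoint inclusions are filtered horn inclusions. By lemma 2.4, the anodyne maps form a class of anodyne extensions for the cylinder $\_\times I$. Cisinski's theorem [Cis, Theorem 2.4.19] then gives the model structure, and lemma 2.4 shows that it is cartesian. The functor $K\mapsto F(K^\sharp)$ preserves colimits, products and monomorphisms, and it sends horn inclusions to filtered horn inclusions. This provides the simplicial structure.

Let $\mathcal F'$ be the localization in the statement, and let $\Phi$ be the evident functor from filtered simplicial sets to $\mathcal F'$. It preserves coproducts, pushouts along monomorphisms and transfinite composites. By (2) and two out of three, it inverts the elementary anodyne extensions, and hence all anodyne maps.

In particular $\Phi$ inverts the projections $Z\times I\to Z$, and so it inverts $I$-homotopy equivalences. Every object admits an anodyne map to a fibrant one, so $\Phi$ inverts all weak equivalences. It thus induces a colimit-preserving functor $\mathcal F\to\mathcal F'$.

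Conversely, let $\Psi:\mathrm{Psh}^\infty(f\Delta_n)\to\mathcal F$ be the colimit-preserving extension of $f\Delta_n\to\mathcal F$. Induction on cells shows that $\Psi(Z)\to Z$ is an equivalence for every presheaf of sets $Z$. So $\Psi$ inverts the filtered horn inclusions and factors through $\mathcal F'$. The two functors are inverse to each other. ∎

A left adjoint out of this model category is left Quillen as soon as it preserves cofibrations and sends elementary anodyne extensions to weak equivalences [Cis, Proposition 2.4.40]. By (2), it is enough to check the filtered horn inclusions.

### 2.3 Comparison with stratified simplicial sets

Let $U$ be the left adjoint of $F$. The $m$-simplices of $UZ$ are the elements of $Z([m]_{\min(m,n)})$. Such a simplex is thin if and only if it lifts to level $\min(m-1,n)$. We have $UFK=K$ when $K$ is $n$-trivial.

The functor $U$ sends $B_{m,j}\to[m]_j$ to

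- $\tau^i_j\partial[m]\to[m]_j$, if $j=\min(m,n)$;
- $[m]\to[m]_t$, if $j=m-1<n$;
- an identity, otherwise.

It sends $\Lambda_j\to H_j$ to a pushout of a complicial horn inclusion, followed when $j\leq m-2$ by a pushout of a thinness extension. So $U$ is left Quillen to Verity's model structure. Since $UFY=Y$ for fibrant $Y$, the derived functor $F:\mathcal V\to\mathcal F$ is fully faithful.

We denote by
$$\iota:\mathcal C\simeq\mathcal S\subset\mathcal V\to\mathcal F$$
the resulting fully faithful functor. We call the objects of its essential image *saturated*.

For a level $j$, define $\tau_jZ$ by $(\tau_jZ)^r=Z^{\min(r,j)}$. This functor preserves colimits and monomorphisms. On level functions it replaces the values $>j$ by $\infty$. It therefore sends each elementary anodyne extension to another one or to an isomorphism, and is left Quillen. Moreover,
$$\operatorname{Hom}((L,\ell),\tau_jZ)=\operatorname{Hom}((L,\ell\wedge j),Z),\tag{3}$$
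where $\ell\wedge j$ replaces the finite values $>j$ by $j$. This operation sends elementary anodyne extensions to such extensions or to identities. So $\tau_j$ also preserves fibrant objects.

### 2.4 Gradings

**Definition 2.6.** A *grading* of an $n$-trivial stratified set $K$ is a function $c$ from its simplices of positive dimension to $\mathbb N$ such that:

- $c(x)=0$ if and only if $x$ is thin;
- $\sum_a(-1)^ac(d_ax)=0$ whenever $\dim x\geq2$.

Let $W$ be the simplicial set whose $m$-simplices are the families $c=(c_r)_{1\leq r\leq n}$ of normalized $\mathbb N$-valued $r$-cocycles on $\Delta^m$. Declare such a simplex thin if $m>n$ or if $c_m$ vanishes on the top face. A grading of $K$ is then the same thing as a regular map $K\to W$.

Since $(FK)^j=K\times_W(FW)^j$ for graded $K$, the functor $F$ preserves colimits of diagrams of regular maps over $W$.

**Example 2.7.**

(a) The shapes $[m]_j$ are graded. For $r\leq j$, put
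$$c(v_0,\dots,v_r)=\prod_{a<b}(v_b-v_a),$$
and put $c=0$ in higher dimensions. The cocycle identity is the expansion of a determinant with rows $1,1,v,\dots,v^r$, which vanishes.

(b) Any gluing of globes $G_j$, $j\leq n$, along their source and target inclusions is graded, by putting $c=1$ on nondegenerate simplices. The object $(G_j)_t$ is graded in the same way, with $c=0$ on the top simplex.

**Lemma 2.8.** *The stratified set $W$ is a saturated $n$-complicial set. Moreover, $\ell(y)=\ell(d_ky)$ for every $y:[m]^k\to W$.*

*Proof.* On $[m]^k$ with $m\geq2$, the cocycle identity for the top simplex reads
$$c(d_k)=c(d_{k-1})+c(d_{k+1}),\tag{4}$$
where terms out of range are omitted. This gives the thinness extensions.

To fill a horn, give the top simplex the value $0$ and define $c(d_k)$ by (4). The cocycle identity on $d_k$ follows from the identities on the other facets, because $\delta^2=0$. For $m=1$ there is nothing to check.

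For saturation, fix possibly empty faces $u$ of $[a]$ and $v$ of $[b]$. Write $c(pq)$ for the value on $u\star\{p,q\}\star v$. The cocycle identity on $u\star\{p,q,s\}\star v$ gives $c(ps)=c(pq)+c(qs)$, since the other facets are thin. As $c(02)=c(13)=0$ and $c\geq0$, all six values vanish.

For the last assertion, suppose that $c_r$ vanishes on the $r$-faces of $y$ that avoid $k$. We must show that it vanishes on every $r$-face $\sigma$ containing $k$. Let $0<k<m$.

- If $\sigma$ contains both $k-1$ and $k+1$, it is thin.
- If $\sigma$ contains exactly one of them, apply (4) to $\sigma\cup\{k-1,k+1\}$. The left side vanishes, so both terms on the right vanish.
- If $\sigma$ contains neither, consider $\sigma\cup\{k+1\}$. Each of its facets other than $\sigma$ avoids $k$ or contains both $k$ and $k+1$. So $c_r$ vanishes on these facets, and hence on $\sigma$.

For $k=0$, either $\sigma$ contains $1$ and is thin, or the third argument applies. The case $k=m$ is dual. ∎

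**Proposition 2.9.** *Let $K\to Y$ be a regular map to a graded saturated $n$-complicial set. It factors through regular maps $K\to\widehat K\to Y$ such that:*

- *$\widehat K$ is a saturated $n$-complicial set, obtained from $K$ by successively filling horns;*
- *$FK\to F\widehat K$ is anodyne.*

*In particular, if $K$ is graded, then $FK$ is saturated and $FK\to\iota|K|$ is an equivalence.*

*Proof.* We use the small object argument. Given a horn $\Lambda^k[m]\to K$ with an extension $y:[m]^k\to Y$, glue $\Delta^m$ to $K$ along the horn, and pull the stratification back from $Y$. By lemma 2.8, the two new nondegenerate simplices have the same level. By lemma 2.3, $F$ sends this step to a pushout of a filtered horn inclusion.

The resulting map $\widehat K\to Y$ lifts against horn inclusions. It is regular, so it also lifts against every map that is the identity on underlying simplicial sets. Hence $\widehat K$ is a saturated $n$-complicial set.

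For the last assertion, take $Y=W$. The map $K\to\widehat K$ is a weak equivalence because $U$ is left Quillen. ∎

## Chapter 3. Complicial models of non-complete $(\infty,n)$-categories

### 3.1 The filtered model

This section is devoted to the following theorem.

**Theorem 3.1.** *There is an equivalence $\alpha:\mathcal F\to\mathcal N$ such that $\alpha\iota$ is the inclusion of $\mathcal C$ and $\alpha([m]_j)\simeq\tau^i_jO_m$.*

**Construction 3.2.** The functors $U\tau_j$ are left Quillen to the saturated model structure. Together they define a colimit-preserving functor
$$\alpha_\bullet:\mathcal F\to\operatorname{Seq}(\mathcal C),\qquad\alpha_j(Z)=|U\tau_jZ|.$$
For a saturated $n$-complicial set $Y$ we have $U\tau_jFY=\tau_jY$, so $\alpha_\bullet\iota\simeq T|_{\mathcal C}$.

By example 2.7 and proposition 2.9, the representable objects are saturated. Thus $\alpha_\bullet$ sends them into the essential image of $T$. This image is closed under colimits by proposition 1.2. Therefore $\alpha_\bullet\simeq T\alpha$ for a colimit-preserving functor $\alpha:\mathcal F\to\mathcal N$.

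By construction, $\alpha\iota$ is the inclusion of $\mathcal C$, and $\alpha([m]_j)=|[m]_j|=\tau^i_jO_m$. Since $\alpha_r\tau_j=\alpha_{\min(r,j)}$, the functor $\alpha$ takes $\tau_jZ\to Z$ to $\tau_j\alpha Z\to\alpha Z$.

**Lemma 3.3.** *The restriction of $\iota$ to $\Theta_n$ extends to a colimit-preserving functor $\beta:\mathcal N\to\mathcal F$, and $\alpha\beta\simeq\mathrm{id}$.*

*Proof.* Let $\theta\in\Theta_n$. Let $K$ be the colimit of the zigzag of complicial globes corresponding to the spine of $\theta$. It is graded by example 2.7, and $FK$ is the colimit in $\mathcal F$ of the corresponding objects $\iota\mathbf D_j$.

By proposition 2.9, this colimit is saturated. It is therefore also the colimit in $\iota(\mathcal C)$, which is $\iota\theta$. So the colimit-preserving extension of $\iota|_{\Theta_n}$ to presheaves inverts the spine inclusions, and this defines $\beta$. Finally, $\alpha\beta$ preserves colimits and restricts to the identity on $\Theta_n$. ∎

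Since $\beta$ is a left Kan extension from $\Theta_n$, there is a natural map $\varepsilon_C:\beta C\to\iota C$ for $C\in\mathcal C$. Call $C$ *good* if $\varepsilon_C$ is an equivalence. Call a graded stratified set $K$ good if $|K|$ is good. Globes are good, and we have the following closure property:

$$\text{if }\iota C\simeq\operatorname{colim}_s\iota C_s\text{ in }\mathcal F\text{ and each }C_s\text{ is good, then }C\text{ is good.}\tag{5}$$

Indeed, applying $\alpha$ shows that $C$ is the colimit of the $C_s$ in $\mathcal N$, and $\beta$ preserves this colimit.

**Lemma 3.4.** *Every graded stratified set is good.*

*Proof.* By proposition 2.9, it suffices to treat a graded saturated $n$-complicial set $Y$. We will construct a good $K$ with a regular weak equivalence $K\to Y$.

*The cells.* For a level $j$ and $r\geq0$, put
$$A=(\partial[r]^\sharp\times G_j)\cup([r]^\sharp\times\partial G_j)\ \subset\ B=[r]^\sharp\times G_j.$$
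Both are graded through the projection to $G_j$. The object $B$ is weakly equivalent to $G_j$, so it is good. Any subobject of $B$ that is a union of products of faces and subglobes is good, by (5) and induction on the number of such products. In particular $A$ is good.

Let $e$ be the top simplex of $G_j$. Call a map $G_j\to Y$ *essential* if $j=0$ or if the image of $e$ is not thin. By (1), the essential maps form a union of components $\operatorname{Map}(G_j,Y)^{\rm ess}$.

*Attaching a cell.* Let $K\to Y$ be regular, with $K$ good. Suppose we are given compatible maps $A\to K$ and $B\to Y$, where the second is an $r$-simplex of $\operatorname{Map}(G_j,Y)^{\rm ess}$. Put $K'=K\amalg_AB$. We claim that $K'\to Y$ is regular and that $K'$ is good.

A simplex of $B\setminus A$ has level $j$ in $B$, and it has a $j$-dimensional face of the form $(u,e)$. The map $(u,e):[j]\to B$ is homotopic to one with $u$ constant. By (1), its image in $Y$ is not thin. Hence every simplex of $B\setminus A$ still has level $j$ in $Y$. Moreover, the non-thin simplices of $B\setminus A$ are of the form $(u,e)$, so they remain non-thin in $Y$.

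It follows that $K'\to Y$ is regular, so that $K'$ is graded, and that $FK'=FK\amalg_{FA}FB$. All four objects are saturated by proposition 2.9. So $K'$ is good by (5).

*Conclusion.* Starting from $\emptyset$, alternately attach all such cells and apply proposition 2.9. The colimit is a regular map $K\to Y$, where $K$ is a saturated $n$-complicial set. It is good by (5). By construction, the map
$$\operatorname{Map}(G_j,K)^{\rm ess}\to\operatorname{Map}(\partial G_j,K)\times_{\operatorname{Map}(\partial G_j,Y)}\operatorname{Map}(G_j,Y)^{\rm ess}$$
is a trivial fibration for every level $j$.

We prove by induction on $j$ that $\operatorname{Map}(G_j,K)\to\operatorname{Map}(G_j,Y)$ is an equivalence. The induction hypothesis gives an equivalence on maps out of $\partial G_j$, and therefore on the essential components. The remaining components form $\operatorname{Map}((G_j)_t,\_)$. This is the space of $(j-1)$-cells, so the induction hypothesis applies to them as well.

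Thus $|K|\to|Y|$ is an equivalence on all globes, and $Y$ is good. ∎

*Proof of theorem 3.1.* By lemma 3.3, $\alpha\beta\simeq\mathrm{id}$. By lemma 3.4, $\varepsilon$ gives equivalences
$$\beta\alpha([m]_j)\simeq\beta|[m]_j|\to\iota|[m]_j|\simeq[m]_j,$$
natural in $[m]_j\in f\Delta_n$. Since $\beta\alpha$ preserves colimits, theorem 2.5 implies $\beta\alpha\simeq\mathrm{id}$. ∎

**Corollary 3.5.** *The nerve $\mathcal N\to\mathrm{Psh}^\infty(f\Delta_n)$ associated with $[m]_j\mapsto\tau^i_jO_m$ is fully faithful. Its essential image consists of the presheaves that are local for the filtered horn inclusions.*

*Proof.* The left adjoint of this nerve is the localization of theorem 2.5 followed by the equivalence $\alpha$. ∎

### 3.2 Verity's model

**Theorem 3.6.** *The functor $\alpha F:\mathcal V\to\mathcal N$ is fully faithful. An object $X$ lies in its essential image if and only if the unit $X(\mathbf D_{k-1})\to X(\mathbf D_k)$ is a monomorphism for every integer $1\leq k\leq n$.*

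**Lemma 3.7.** *If $Z$ is a filtered $n$-complicial set, then $UZ$ is an $n$-complicial set.*

*Proof.* The stratified set $UZ$ is $n$-trivial. Let $K$ be $\tau^i_n\Lambda^k[m]$ or $\tau^i_n([m]^k)'$.

Every nondegenerate thin simplex of $K$ of dimension $d\leq n$ contains the vertex $k$. Such a simplex therefore has level $d-1$, and the nondegenerate simplices of dimension $>n$ have level $n$. So $FK$ is obtained from the underlying simplicial set, with the levels $\min(\dim,n)$ on nondegenerate simplices, by one pushout along $[d]_d\to[d]_{d-1}$ for each such thin simplex.

By choosing witnesses of thinness, we can therefore lift any map $K\to UZ$ to a map $FK\to Z$. In the first case, extend it along $\Lambda_j\to H_j$ with $j=\min(m-1,n)$. In the second case there is nothing to prove if $m-1>n$. Otherwise, extend it along $\Lambda_{m-2}\cup H_{m-1}\to H_{m-2}$. Applying $U$ gives the required lifts. ∎

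*Proof of theorem 3.6.* Full faithfulness follows from §2.3 and theorem 3.1.

Let $Y$ be an $n$-complicial set. Since $G_k$ and $(G_k)_t$ are graded, the unit map of $\alpha FY$ is $\operatorname{Map}((G_k)_t,Y)\to\operatorname{Map}(G_k,Y)$. It is a monomorphism by (1).

Conversely, let $Z$ be fibrant, and suppose that the units of $X=\alpha Z$ are monomorphisms. By lemma 3.7, it suffices to show that $Z\to FUZ$ lifts against every $B_{m,j}\to[m]_j$. For $j=\min(m,n)$ or $j=m-1$, this follows from the description of $UZ$.

Now let $j<n$ and $m\geq j+2$. Maps into $FUZ$ are determined by their underlying simplices, so we only have to extend a given map $B_{m,j}\to Z$ to $[m]_j$. Since $Z$ is fibrant, it is enough to do so up to homotopy.

Put $P=[m]_{j+1}$. By (3), the given map consists of a map $x:P\to Z$ together with a lift to $\tau_jZ$ of its restriction to $F\tau^i_{j+1}\partial[m]$. We must extend this lift to $P$.

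The map $\tau_jX\to X$ is a monomorphism, because it is one on each globe. It therefore suffices to show that $\alpha P\to X$ factors through $\tau_jX$. As $\alpha P$ is an $(\infty,j+1)$-category, this amounts to showing that each of its $(j+1)$-cells is sent to a unit.

Let $K$ be the stratified set $[m]_{j+1}$, and choose $\widehat K$ as in proposition 2.9. Extend $x$ to $F\widehat K\to Z$, and consider the induced map $\widehat K\to UZ$. We claim that it sends every $(j+1)$-simplex to a thin simplex.

The nondegenerate $(j+1)$-simplices of $K$ lie in its boundary, where $x$ lifts to level $j$. So the claim holds on $K$. A nondegenerate $(j+1)$-simplex added by a horn filling is either the filler, which is thin, or the missing face of a horn of dimension $j+2$. In the second case its image is thin by induction and the thinness extension in $UZ$. This proves the claim.

Every $(j+1)$-cell of $\alpha P$ is represented by a map $G_{j+1}\to\widehat K$. By the claim, the top simplex of the composite $FG_{j+1}\to Z$ lifts to level $j$. The composite therefore extends to $F(G_{j+1})_t\simeq\iota\mathbf D_j$, so it is a unit. ∎

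The inclusions $\mathcal S\subset\mathcal V\subset\mathcal F$ thus correspond to
$$\{\text{complete}\}\subset\{\text{units are monomorphisms}\}\subset\{\text{all Segal }\Theta_n\text{-spaces}\}.$$
All strict $n$-categories belong to the middle term. The Segal space with one object and with the group $S^1$ as its space of arrows does not.

### 3.3 Optimality of the filtration

For $r\geq1$, let $A_r$ be the full subcategory of stratified simplicial sets on the $[m]_j$ with $0\leq m-j\leq r$. In particular, $A_1$ is the usual category $t\Delta$ of simplices and thin simplices.

**Theorem 3.8.** *Let $n\geq2$ and $r\geq1$. The nerve $\mathcal N\to\mathrm{Psh}^\infty(A_r)$ associated with $[m]_j\mapsto\tau^i_{\min(j,n)}O_m$ is not fully faithful.*

*Proof.* By theorem 3.1, we may work in $\mathcal F$ with the functor $a\mapsto F\tau^i_na$. Let $C=[r+2]_1$. If the nerve were fully faithful, $C$ would be the colimit of the objects $F\tau^i_na$, indexed by the pairs of an object $a\in A_r$ and a map $F\tau^i_na\to C$.

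The functor $Z\mapsto Z^1$ sends filtered horn inclusions to horn inclusions or isomorphisms. It is therefore left Quillen to the Kan–Quillen model structure. So the simplicial space
$$Q=\operatorname{colim}\,(F\tau^i_na)^1$$
would have the same geometric realization as $C^1=\Delta^{r+2}$, which is contractible.

Let $a=[m]_j$. If $j\leq1$, then $(F\tau^i_na)^1=\Delta^m$, and $m\leq r+1$. If $j\geq2$, it is the $1$-skeleton of $\Delta^m$, because $n\geq2$. Hence $Q$ is left Kan extended from dimensions $\leq r+1$.

For $p\leq r+1$, the object $[p]_1$ belongs to $A_r$, and $(F\tau^i_na)^1_p=\operatorname{Hom}([p]_1,a)$. The Yoneda lemma gives $Q_p\simeq\operatorname{Map}([p]_1,C)$. The stratified set $[r+2]_1$ is the nerve of a poset whose only thin edges are degenerate. It is fibrant, and this mapping space is the set of $p$-simplices of $\Delta^{r+2}$.

Therefore $Q$ is the $(r+1)$-skeleton $\partial\Delta^{r+2}$. Its realization is a sphere, which is a contradiction. ∎

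In particular, for $n\geq2$, no choice of axioms on presheaves of spaces on $t\Delta$ identifies them with non-complete $(\infty,n)$-categories through the nerve of truncated orientals.
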